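\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}
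\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A direct Galerkin proof for a fluid coupled to a Koiter shell]
{A direct Galerkin proof of the existence of weak solutions for a
Newtonian fluid coupled to a linearly elastic Koiter shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lengeler and R\r u\v zi\v cka proved that the incompressible
  Navier-Stokes equations, coupled to a linearly elastic Koiter shell
  that bounds the fluid and moves in the normal direction, have a weak
  solution until the displacement reaches the width of the tubular
  neighborhood of the shell at rest. We give a short proof of their
  theorem. It uses one sequence of ordinary differential equations,
  whose solutions are global and satisfy the no-slip condition exactly,
  and one passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

When a viscous fluid is bounded by an elastic wall, both the fluid
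domain and the space of test functions depend on the solution. For a
flat wall, weak solutions were constructed in \cite{CDEG} with
structural damping and in \cite{Gr} without it. Lengeler and
R\r u\v zi\v cka \cite{LR} treated a linearly elastic Koiter shell of
general shape. They prescribe and mollify the motion of the boundary,
solve a linearized problem, restore the coupling by a set-valued
fixed-point theorem, remove the mollification, and continue the solution
in time. Two of these steps need a long compactness argument of
Aubin-Lions type. Related problems have since been solved by operator
splitting \cite{MC1,TW}, and the compactness step has been cast into
abstract theorems \cite{MC2,MuS}. The construction closest to ours is
that of M\^indril\u a and Schwarzacher \cite{MiS}. They carry out the
fixed-point argument at the Galerkin level, with a basis that moves with
the boundary, at the price of a more technical compactness proof. The
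recent paper \cite{MR} also starts from a decoupled problem.

Here we prove the theorem of \cite{LR}, with the same hypotheses and
conclusions, by a direct Galerkin method. The idea is to replace the
moving basis by a redundant family. It contains divergence-free liftings
of the shell modes, together with divergence-free fields that are
\emph{fixed} in space. Each member is multiplied by a scalar function of
the displacement, which switches it off before it would violate the
no-slip condition. The mass matrix of the first $n$ members may be
singular, so we add $1/n$ times the identity. The coupled problem then
becomes an ordinary differential equation with an exact energy identity
and a global solution. There is no decoupling, no fixed-point argument,
no smoothing of the boundary, the data or the convective term, and no
restarting of weak solutions. Compactness can be proved at each time
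separately, as in Hopf's construction for a fixed domain \cite{Ho}; see
also \cite{LaM}. For this reason a qualitative density lemma on a single
domain replaces the uniform approximation and Ehrling-type lemmas of
\cite{LR}.

Several ingredients are borrowed, and we prove them in the form needed.
The use of the Hanzawa and Piola transforms, the extension along the
normals, the mean value correction, and the equicontinuity estimate for
the tested momenta come from \cite{LR}. Completing the extension by
Bogovski\u\i's operator is taken from \cite{MuS}, and squeezing a field
away from the wall goes back to \cite{CDEG}. Adding a multiple of the
identity to a singular Gram matrix is a familiar device in numerical
analysis, see e.g.\ \cite{FLLN}. So is the use of fixed background
functions on a moving domain, see e.g.\ \cite{NO}.

Subsections 1.1--1.3 recall the model and its energy estimate. Section 2
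contains five lemmas on the deformed domains. The theorem is stated in
Section 3 and proved there in three steps: a compactness criterion
(3.1), the Galerkin system (3.2), and the limit (3.3). Apart from the
standard theory of Sobolev and Hilbert spaces we use only the three
classical results listed in the appendix.

\subsection{Koiter's energy}

Let $\Omega\subset\setR^3$ be a bounded $C^4$ domain. Its boundary has
the outer unit normal $\bnu$, the surface measure $dA$, and the second
fundamental form $h$. The shell is fixed on a union
$\Gamma\subset\pa\Omega$ of $C^{1,1}$ domains that meets every component
of $\pa\Omega$. On $M:=\pa\Omega\setminus\Gamma$ it is displaced by
$\eta\,\bnu$. Functions on $M$ are always extended by zero, so that
$H^2_0(M)$ is a closed subspace of $H^2(\pa\Omega)$. The elastic energy
is $K(\eta):=K(\eta,\eta)$, where
\[
  K(\eta,b):=\frac12\int_M\epsilon_0\,C(h\eta,hb)
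  +\frac{\epsilon_0^3}{3}\,
  C(\nabla^2\eta-h^2\eta,\nabla^2b-h^2b)\ dA .
\]
Here $2\epsilon_0$ is the thickness of the shell, and the elasticity
tensor $C$ is a symmetric, uniformly positive definite form on symmetric
$2$-tensors. All we need is that $K$ is a bounded symmetric bilinear
form on $H^2_0(M)$ with
\begin{equation}\label{eq:coercive}
  K(\eta)\ge c_0\,\norm{\eta}_{H^2}^2,\qquad c_0>0 .
\end{equation}
Indeed, $K$ controls the $L^2$ norms of $h\eta$ and
$\nabla^2\eta-h^2\eta$, hence that of $\nabla^2\eta$. Poincar\'e's
inequality applies to $|\nabla\eta|$ and $\eta$, since both vanish on
$\Gamma$.

\subsection{Statement of the problem}

Let $S_\alpha$ be the open $\alpha$-neighborhood of $\pa\Omega$. Let
$\kappa$ be the largest number for which $(q,s)\mapsto q+s\,\bnu(q)$ is
a $C^3$ diffeomorphism of $\pa\Omega\times(-\kappa,\kappa)$ onto
$S_\kappa$. We use $(q,s)$ as coordinates in $S_\kappa$. A continuous
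displacement $\eta$ with $\norm{\eta}_\infty<\kappa$ determines the
fluid domain
\[
  \Omega_\eta:=(\Omega\setminus S_\kappa)\cup
  \{(q,s)\in S_\kappa\ |\ s<\eta(q)\}.
\]
If $\eta$ also depends on $t\in I=(0,T)$, we put
$\Omega_\eta^I:=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$, and
likewise with $\bar I$ in place of $I$. With densities and viscosity
normalized as in \cite{LR}, the velocity $\bu$, the pressure $\pi$, and
the displacement $\eta$ are to satisfy
\begin{equation}\label{eq:system}
  \begin{aligned}
    \pa_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla\pi=\ff,\quad
    \dv\bu&=0 &&\text{in }\Omega_\eta^I,\\
    \bu(t,q+\eta\,\bnu)&=\pa_t\eta\,\bnu &&\text{on }I\times\pa\Omega,\\
    \pa_t^2\eta+\grad_{L^2}K(\eta)&=g+\mathbf F\cdot\bnu
    &&\text{in }I\times M,\\
    \eta=0,\quad\nabla\eta&=0 &&\text{on }I\times\pa M,\\
    (\eta,\pa_t\eta,\bu)&=(\eta_0,\eta_1,\bu_0) &&\text{at }t=0 .
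  \end{aligned}
\end{equation}
The forces $\ff$ and $g$ are given, and $\mathbf F$ is the force that
the fluid exerts on the shell per unit of undeformed area.

\subsection{Formal a-priori estimates}

For a smooth solution, the energy
$\cE=\frac12\norm{\bu}_{L^2(\Omega_\eta)}^2
+\frac12\norm{\pa_t\eta}_{L^2(M)}^2+K(\eta)$ obeys
\begin{equation}\label{eq:energy}
  \frac{d}{dt}\cE+\int_{\Omega_\eta}|\nabla\bu|^2\,dx
  =\int_{\Omega_\eta}\ff\cdot\bu\,dx+\int_Mg\,\pa_t\eta\,dA .
\end{equation}
The right-hand side is at most
$\cE+\frac12\norm{\ff}_{L^2(\Omega_\eta)}^2+\frac12\norm{g}_{L^2(M)}^2$.
Gronwall's lemma therefore yields
\begin{equation}\label{eq:gronwall}
  \cE(t)+\int_0^t\norm{\nabla\bu}_{L^2(\Omega_\eta)}^2\,d\tau
  \le e^t\Big(\cE(0)+\frac12\int_0^t\norm{\ff}_{L^2(\Omega_\eta)}^2
  +\norm{g}_{L^2(M)}^2\ d\tau\Big).
\end{equation}
Our approximate solutions will satisfy \eqref{eq:energy} with an
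additional non-negative term in $\cE$. This does not affect the step
from \eqref{eq:energy} to \eqref{eq:gronwall}.

\section{Variable domains}

In $S_\kappa$ we have $dx=\gamma\,ds\,dA$, where
$\gamma(q,s):=\det(\id+s\,d\bnu(q))>0$ is a polynomial in $s$ with $C^2$
coefficients. We write $\gamma(\eta)$ for the function
$q\mapsto\gamma(q,\eta(q))$. Functions on $\pa\Omega$, including $\bnu$,
are also viewed as functions on $S_\kappa$ that do not depend on $s$.
Since $\bnu\cdot\nabla=\pa_s$, integration by parts in $s$ gives
\begin{equation}\label{eq:div}
  \dv\big(\zeta(s)\,m\,\bnu/\gamma\big)=\zeta'(s)\,m/\gamma
  \quad\text{in }S_\kappa
\end{equation}
in the sense of distributions, for $m\in L^2(\pa\Omega)$ and smooth
$\zeta$.

Let $\chi_\eta$ be the characteristic function of $\Omega_\eta$. If
$\eta_n\to\eta$ uniformly, then $\chi_{\eta_n}\to\chi_\eta$ almost
everywhere, and each compact subset of $\Omega_\eta$ lies in
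$\Omega_{\eta_n}$ for large $n$. A field $\bu\in H^1(\Omega_\eta)$ is of
class $H^1$ on almost every normal segment near the boundary, so we may
define
\[
  (\tr_\eta\bu)(q):=\lim_{s\nearrow\eta(q)}\bu(q,s).
\]
This is the trace used in \cite{LR}; see \eqref{eq:trace} below.

\begin{Lemma}\label{lem:sobolev}
  Let $\alpha<\kappa$ and $R>0$, and consider displacements with
  $\norm{\eta}_\infty\le\alpha$ and $\norm{\eta}_{H^2}\le R$.
  \begin{itemize}
  \item[(a)] We have $\norm{\bu}_{L^5(\Omega_\eta)}\le
    c(\Omega,\alpha,R)\,\norm{\bu}_{H^1(\Omega_\eta)}$.
  \item[(b)] Let such displacements $\eta_n$ converge uniformly to
    $\eta$, let $\norm{\bu_n}_{H^1(\Omega_{\eta_n})}$ be bounded, and
    let $\chi_{\eta_n}\bu_n\rightharpoonup\bu$ in $L^2(\setR^3)$. Then
    this convergence is strong, $\bu\in H^1(\Omega_\eta)$, and
    $\tr_{\eta_n}\bu_n\to\tr_\eta\bu$ in $L^2(\pa\Omega)$.
  \end{itemize}
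\end{Lemma}

\begin{proof}
  Fix $\beta\in(\alpha,\kappa)$. Define the Hanzawa transform
  $\Psi_\eta:\Omega\to\Omega_\eta$ by
  \[
    \Psi_\eta(q,s):=\big(q,\ s+(1+s/\beta)\,\eta(q)\big)
    \quad\text{for }-\beta<s<0,
  \]
  and as the identity elsewhere. It stretches each normal segment by a
  factor between $1-\alpha/\beta$ and $2$. By Fubini's theorem,
  composition with $\Psi_\eta$ thus preserves $L^p$ norms up to uniform
  constants. Moreover, $|d\Psi_\eta|\le c\,(1+|\nabla\eta|)$ is bounded
  in $L^{30}(\Omega)$, because
  $H^2(\pa\Omega)\hookrightarrow W^{1,30}(\pa\Omega)$. The chain rule
  and H\"older's inequality give
  \begin{equation}\label{eq:pullback}
    \norm{\bu\circ\Psi_\eta}_{W^{1,15/8}(\Omega)}
    \le c\,\norm{\bu}_{H^1(\Omega_\eta)},
  \end{equation}
  first for $\bu\in C^\infty(\Omega_\eta)\cap H^1(\Omega_\eta)$, and
  then for all $\bu$ by the Meyers-Serrin theorem. Now (a) follows from
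  $W^{1,15/8}(\Omega)\hookrightarrow L^5(\Omega)$. The usual trace on
  $\pa\Omega$ is the limit along almost every normal, so
  \begin{equation}\label{eq:trace}
    \tr_\eta\bu=(\bu\circ\Psi_\eta)|_{\pa\Omega}.
  \end{equation}

  In (b), the limit $\bu$ vanishes outside $\Omega_\eta$. Weak
  compactness and Rellich's theorem, applied in the interior, show that
  $\bu\in H^1(\Omega_\eta)$ and $\bu_n\to\bu$ in
  $L^2_{\rm loc}(\Omega_\eta)$. By (a) the functions
  $\chi_{\eta_n}|\bu_n|^2$ are uniformly integrable, so
  $\chi_{\eta_n}\bu_n\to\bu$ in $L^2(\setR^3)$. Consequently,
  \[
    \norm{\bu_n\circ\Psi_{\eta_n}-\bu\circ\Psi_\eta}_{L^2}
    \le c\,\norm{\chi_{\eta_n}\bu_n-\bu}_{L^2}
    +\norm{\bu\circ\Psi_{\eta_n}-\bu\circ\Psi_\eta}_{L^2}\to0 ,
  \]
  where the last term is handled by approximating $\bu$ in
  $L^2(\setR^3)$ by continuous fields. The traces converge by
  \eqref{eq:pullback} and \eqref{eq:trace}, since the trace operator
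  $W^{1,15/8}(\Omega)\to L^2(\pa\Omega)$ is compact.
\end{proof}

For each $\alpha\in(0,\kappa)$ fix $\zeta\in C_0^\infty(-\kappa,\kappa)$
with $\zeta=1$ on $[-\alpha,\alpha]$. The flow $\Theta_\sigma$ of the
vector field $\zeta(s)\,\bnu$ consists of $C^3$ diffeomorphisms of
$\setR^3$, and
\begin{equation}\label{eq:flow}
  \Theta_\sigma(\Omega_\eta)=\Omega_{\eta+\sigma}
  \quad\text{if }\norm{\eta}_\infty+|\sigma|\le\alpha .
\end{equation}
In particular, $\Omega_{-\alpha}=\Theta_{-\alpha}(\Omega)$ is a connected
$C^3$ domain.

\begin{Lemma}\label{lem:density}
  Let $\eta$ be continuous with $\norm{\eta}_\infty<\kappa$. Let
  $\bw\in L^2(\setR^3)$ be divergence-free in $\setR^3$ and vanish
  outside $\Omega_\eta$. Then $\bw$ is an $L^2$ limit of divergence-free
  fields in $C_0^\infty(\Omega_\eta)$.
\end{Lemma}

\begin{proof}
  Take $\alpha\in(\norm{\eta}_\infty,\kappa)$ and a small $\sigma>0$.
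  The Piola transform
  $\bw_\sigma:=(\det d\Theta_\sigma)\,(d\Theta_\sigma)^{-1}\,
  \bw\circ\Theta_\sigma$ is divergence-free, because
  \[
    \int_{\setR^3}\bw_\sigma\cdot\nabla\psi\,dx
    =\int_{\setR^3}\bw\cdot\nabla(\psi\circ\Theta_{-\sigma})\,dx=0
    \quad\text{for }\psi\in C_0^\infty(\setR^3).
  \]
  It tends to $\bw$ in $L^2$ as $\sigma\to0$, since
  $\Theta_\sigma\to\id$ in $C^1$. By \eqref{eq:flow} it is supported in
  the compact subset $\overline{\Omega_{\eta-\sigma}}$ of $\Omega_\eta$.
  It remains to mollify $\bw_\sigma$.
\end{proof}

The following extension operator does not depend on the displacement.

\begin{Lemma}\label{lem:extension}
  For $\alpha\in(0,\kappa)$ there is a linear operator $E_\alpha$,
  defined on the functions $m\in L^2(\pa\Omega)$ of mean value zero,
  such that
  \[
    E_\alpha m=m\,\bnu/\gamma\ \text{ in }S_\alpha,\qquad
    \dv E_\alpha m=0\ \text{ in }\Omega\cup S_\alpha,
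  \]
  and $\norm{E_\alpha m}_{H^k(\setR^3)}\le
  c(\Omega,\alpha)\,\norm{m}_{H^k(\pa\Omega)}$ for $k=0,1$.
\end{Lemma}

\begin{proof}
  The integral of $\zeta'(s)\,m/\gamma$ over $\Omega_{-\alpha}$ equals
  $\int_{\pa\Omega}m\,dA=0$. Let $\cB$ be Bogovski\u\i's operator on
  $\Omega_{-\alpha}$ (Theorem \ref{thm:bogovskii}), and set
  \[
    E_\alpha m:=\zeta(s)\,m\,\bnu/\gamma
    -\cB\big(\zeta'(s)\,m/\gamma\big),
  \]
  both terms being extended by zero. The claims follow from
  \eqref{eq:div}.
\end{proof}

Put $\cV:=H^2_0(M)\times H^1(\setR^3)$. We call a pair
$(b,\bphi)\in\cV$ \emph{adapted to} $\eta$ if
\begin{equation}\label{eq:adapted}
  \int_M\gamma(\eta)\,b\,dA=0,\qquad
  \dv\bphi=0\ \text{ in }\Omega_\eta,\qquad
  \bphi=\gamma(\eta)\,b\,\bnu/\gamma\ \text{ near }\pa\Omega_\eta .
\end{equation}
The pairs adapted to $\eta$ form a vector space, and they satisfy
$\tr_\eta\bphi=b\,\bnu$. For them, the theorems of Gauss and Reynolds
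reduce to calculus in the variable $s$, so the roughness of
$\pa\Omega_\eta$ plays no role.

\begin{Lemma}\label{lem:reynolds}
  {\rm (a)} If $(b,\bphi)$ is adapted to $\eta$, then
  \[
    \int_{\Omega_\eta}(\bphi\cdot\nabla)\bphi\cdot\bphi\,dx
    =\frac12\int_M\gamma(\eta)\,b^3\,dA .
  \]
  {\rm (b)} Let $t\mapsto\eta(t)\in H^2_0(M)$ and
  $t\mapsto(b_i,\bphi_i)(t)\in\cV$, $i=1,2$, be of class $C^1$, with
  $\norm{\eta(t)}_\infty<\kappa$. Suppose that both pairs are adapted to
  $\eta(t)$, and that the neighborhood in \eqref{eq:adapted} can be
  chosen locally independent of $t$. Then
  \[
    \frac{d}{dt}\int_{\Omega_\eta}\bphi_1\cdot\bphi_2\,dx
    =\int_{\Omega_\eta}\pa_t(\bphi_1\cdot\bphi_2)\,dx
    +\int_M\gamma(\eta)\,\pa_t\eta\,b_1b_2\,dA .
  \]
\end{Lemma}

\begin{proof}
  (a) Let $\delta:=\eta-\sigma$, with $\sigma>0$ so small that the last
  identity in \eqref{eq:adapted} holds in
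  $\Omega_\eta\setminus\Omega_\delta$. Choose
  $\rho\in C_0^\infty(\Omega_\eta)$ with $\rho=1$ on $\Omega_\delta$,
  and let $\psi:=|\bphi|^2/2\in W^{1,3/2}(\setR^3)$. As $\bphi\in L^3$
  is divergence-free in $\Omega_\eta$, the integral of
  $\bphi\cdot\nabla(\rho\psi)$ vanishes. Hence
  \[
    \int_{\Omega_\eta}\bphi\cdot\nabla\psi\,dx
    =\int_M\gamma(\eta)\,b\int_\delta^\eta
    \pa_s\big((1-\rho)\psi\big)\,ds\,dA
    =\frac12\int_M\gamma(\eta)\,b^3\,dA .
  \]
  (b) Let $\delta:=\eta(t_0)-\sigma$ with $\sigma>0$ small, and let
  $m_i:=\gamma(\eta)\,b_i$. For $t$ near $t_0$,
  \[
    \int_{\Omega_\eta}\bphi_1\cdot\bphi_2\,dx
    =\int_{\Omega_\delta}\bphi_1\cdot\bphi_2\,dx
    +\int_Mm_1m_2\int_\delta^\eta\frac{ds}{\gamma}\ dA .
  \]
  Differentiating this identity gives the claim.
\end{proof}

Next we lift an arbitrary shell velocity to an adapted pair. Fix
$b_*\in H^2_0(M)$ with $b_*\ge0$ and $b_*\ne0$,\footnote{If $M$ has no
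interior points, then $H^2_0(M)=\{0\}$, and we put $b_*:=0$ and
$\cM_\eta:=0$.} and define
\[
  \cM_\eta b:=b-\frac{\int_M\gamma(\eta)\,b\,dA}
  {\int_M\gamma(\eta)\,b_*\,dA}\ b_*,\qquad
  \cL^\alpha_\eta b:=\big(\cM_\eta b,\
  E_\alpha(\gamma(\eta)\,\cM_\eta b)\big).
\]
If $\eta,b\in H^2_0(M)$ and $\norm{\eta}_\infty<\alpha<\kappa$, then
$\cL_\eta^\alpha b$ is adapted to $\eta$. The operator $\cL_\eta^\alpha$
is also bounded from $L^2(M)$ to $L^2(M)\times L^2(\setR^3)$. For
time-dependent functions we use the spaces
\begin{align*}
  Y^I&:=W^{1,\infty}(I,L^2(M))\cap L^\infty(I,H^2_0(M)),\\
  B^I&:=H^1(I,L^2(M))\cap L^2(I,H^2_0(M)),\\
  W^I&:=H^1(I\times\setR^3)\cap L^\infty(I,L^4(\setR^3)).
\end{align*}
Closed balls of $H^2(\pa\Omega)$ are compact in $W^{1,4}(\pa\Omega)$, so
the $L^2$ and $W^{1,4}$ distances are uniformly equivalent on them. By
the Arzel\`a-Ascoli theorem, the first of the embeddings
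\begin{equation}\label{eq:Y}
  Y^I\hookrightarrow C(\bar I,W^{1,4}(\pa\Omega))
  \hookrightarrow C(\bar I\times\pa\Omega)
\end{equation}
is therefore compact.

\begin{Lemma}\label{lem:lift}
  Let $\alpha\in(0,\kappa)$.
  \begin{itemize}
  \item[(a)] For $b\in H^2_0(M)$, the map
    $\eta\mapsto\cL_\eta^\alpha b$ is smooth from
    $\{\eta\in W^{1,4}(\pa\Omega)\ |\ \norm{\eta}_\infty<\alpha\}$ to
    $\cV$.
  \item[(b)] Let $\norm{\eta}_{Y^I}\le R$ and
    $\norm{\eta}_\infty<\alpha$. Applied at each time, $\cL_\eta^\alpha$
    maps $B^I$ to $B^I\times W^I$, with a bound that depends on $\eta$
    only through $R$ and $\alpha$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  The function $\gamma(\eta)$ is a polynomial in $\eta$ in the Banach
  algebra $W^{1,4}(\pa\Omega)$, which acts boundedly on $H^1(\pa\Omega)$
  by multiplication. The denominator in $\cM_\eta$ has a positive lower
  bound. With Lemma \ref{lem:extension} this proves (a). In (b), let
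  $m:=\gamma(\eta)\,\cM_\eta b$. Since $\pa_t\gamma(\eta)$ is bounded in
  $L^\infty(I,L^2)$, the product rule gives, for almost all $t$,
  \begin{gather*}
    \norm{\cM_\eta b}_{H^2}\le c\,\norm{b}_{H^2},\qquad
    \norm{m}_{H^1}\le c\,\norm{b}_{H^1},\\
    \norm{\pa_t\cM_\eta b}_{L^2}+\norm{\pa_tm}_{L^2}
    \le c\,\big(\norm{\pa_tb}_{L^2}+\norm{b}_{\infty}\big).
  \end{gather*}
  We have $B^I\hookrightarrow L^2(I,L^\infty)\cap L^\infty(I,H^1)$; see
  Proposition \ref{pro:interpolation}. Hence $\cM_\eta b$ is bounded in
  $B^I$, and $E_\alpha m$ is bounded in
  $H^1(I,L^2(\setR^3))\cap L^\infty(I,H^1(\setR^3))\hookrightarrow W^I$.
\end{proof}

\section{Main result}

We recall the notion of solution from \cite{LR}. For $\eta\in Y^I$ with
$\norm{\eta}_\infty<\kappa$, let $X_\eta^I$ be the space of
divergence-free fields on $\Omega_\eta^I$ with
\[
  \norm{\bu}_{X_\eta^I}:=\norm{\bu}_{L^\infty(I,L^2(\Omega_{\eta(t)}))}
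  +\norm{\nabla\bu}_{L^2(\Omega_\eta^I)}<\infty .
\]
Let $H_0$ be the closure in $W^I$ of the divergence-free fields that
vanish at $t=T$ and have compact support in $\Omega_\eta^{\bar I}$. The
test space $T_\eta^I$ consists of the pairs
\[
  (b,\bphi)\in B^I\times\big(H^1(\Omega_\eta^I)\cap
  L^\infty(I,L^4(\Omega_{\eta(t)}))\big)
\]
that vanish at $t=T$ and satisfy $\dv\bphi=0$ and
$\bphi-\cF_\eta b\in H_0$. The extension $\cF_\eta b$ is defined when
$\int_M\gamma(\eta)\,b\,dA=0$ at all times. It is the divergence-free
field that equals $\gamma(\eta)\,b\,\bnu/\gamma$ in $S_\beta$, for a
fixed $\beta\in(\norm{\eta}_\infty,\kappa)$, and is continued to
$\Omega_{-\beta}$ by solving the Stokes system.\footnote{In \cite{LR}
the factor $\gamma(\eta)/\gamma$ is written as
$\exp(-\int_\eta^s\dv\bnu)$. The two agree because
$\dv\bnu=\pa_s\log\gamma$.}

The way it is continued does not matter. Let $(b,\bphi)\in T_\eta^I$ and
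$\alpha\in(\norm{\eta}_\infty,\kappa)$. Then $\cM_\eta b=b$. The field
$\cF_\eta b-E_\alpha(\gamma(\eta)\,b)$ on $\Omega_\eta^I$ is
divergence-free and vanishes near the lateral boundary and at $t=T$. Both
of its terms have the regularity of $\bphi$, the first by the definition
of $T_\eta^I$ and the second by Lemma \ref{lem:lift}. Thus it belongs to
$H_0$, and every test function has the form
\begin{equation}\label{eq:split}
  (b,\bphi)=\cL_\eta^\alpha b+(0,\bw)\quad\text{with }\bw\in H_0 .
\end{equation}

The data are \emph{admissible} if
$\ff\in L^2_{\rm loc}([0,\infty)\times\setR^3)$,
$g\in L^2_{\rm loc}([0,\infty)\times M)$, $\eta_0\in H^2_0(M)$ with
$\norm{\eta_0}_\infty<\kappa$, $\eta_1\in L^2(M)$, and
$\bu_0\in L^2(\Omega_{\eta_0})$ is divergence-free with normal trace
$\gamma(\eta_0)\,\eta_1$. Let $\langle\cdot,\cdot\rangle$ be the scalar
product of $\cH:=L^2(M)\times L^2(\setR^3)$, and let
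$z_0:=(\eta_1,\chi_{\eta_0}\bu_0)\in\cH$. We abbreviate
\begin{align*}
  \cR_{\eta,\bu}(b,\bphi)&:=\int_{\Omega_\eta}\bu\cdot\pa_t\bphi
  -(\bu\cdot\nabla)\bu\cdot\bphi-\nabla\bu:\nabla\bphi
  +\ff\cdot\bphi\ dx\\
  &\qquad+\int_M\pa_t\eta\,\pa_tb+\gamma(\eta)\,(\pa_t\eta)^2\,b+g\,b\ dA
  -2K(\eta,b).
\end{align*}

\begin{Definition}
  A pair $(\eta,\bu)$ is a weak solution of \eqref{eq:system} on $I$ if
  $\eta\in Y^I$, $\norm{\eta}_\infty<\kappa$, $\eta(0)=\eta_0$,
  $\bu\in X_\eta^I$, $\tr_\eta\bu=\pa_t\eta\,\bnu$, and
  \begin{equation}\label{eq:weak}
    \int_I\cR_{\eta,\bu}(b,\bphi)\,dt
    +\big\langle z_0,(b,\bphi)(0)\big\rangle=0
    \quad\text{for all }(b,\bphi)\in T_\eta^I .
  \end{equation}
\end{Definition}

\begin{Theorem}[Lengeler and R\r u\v zi\v cka]\label{thm:main}
  Let the data be admissible. Then there are $T^*\in(0,\infty]$ and a
  pair $(\eta,\bu)$ that is a weak solution of \eqref{eq:system} on
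  $I=(0,T)$ for every $T<T^*$ and satisfies
  \begin{equation}\label{eq:estimate}
    \begin{aligned}
      \norm{\eta}_{Y^I}^2+\norm{\bu}_{X_\eta^I}^2
      \le c\,e^T\Big(&\norm{\bu_0}_{L^2(\Omega_{\eta_0})}^2
      +\norm{\eta_1}_{L^2(M)}^2+\norm{\eta_0}_{H^2(M)}^2\\
      &+\norm{\ff}_{L^2(\Omega_\eta^I)}^2
      +\norm{g}_{L^2(I\times M)}^2\Big),
    \end{aligned}
  \end{equation}
  with $c$ independent of $T$ and the data. If $T^*<\infty$, then
  $\norm{\eta(t)}_\infty\to\kappa$ as $t\nearrow T^*$.
\end{Theorem}

The proof works with a countable family of pairs $Z(\eta)$. Each of them
comes with an open set $\cO\subset C(\pa\Omega)$ such that $Z(\eta)$ is
adapted to $\eta$ for all $\eta\in\cO\cap H^2_0(M)$. There are two
kinds.
\begin{itemize}
\item \emph{Shell modes.} Let $(e_k)$ be an orthogonal basis of
  $H^2_0(M)$ that is also orthogonal in $L^2(M)$. It exists by the
  spectral theorem, since the embedding is compact. For each $k$ and
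  each rational $\alpha\in(0,\kappa)$ take
  \[
    Z(\eta):=\cL_\eta^\alpha e_k,\qquad
    \cO:=\{\eta\ |\ \norm{\eta}_\infty<\alpha\}.
  \]
\item \emph{Fluid modes.} For each finite union $Q$ of closed dyadic
  cubes, let $V_Q$ be the Hilbert space of divergence-free fields in
  $H^1(\setR^3)$ that are supported in $Q$. For each element $\bw$ of a
  fixed orthonormal basis of $V_Q$ take
  \[
    Z(\eta):=(0,\bw),\qquad
    \cO:=\{\eta\ |\ \norm{\eta}_\infty<\kappa,\ Q\subset\Omega_\eta\}.
  \]
\end{itemize}
We enumerate all modes as $(Z_j,\cO_j)_{j\in\mathbb N}$.

\subsection{Compactness}

\begin{Proposition}\label{pro:compact}
  Let $(\eta_n)$ be bounded in $Y^I$ and converge to $\eta$ in
  $C(\bar I,W^{1,4}(\pa\Omega))$, with
  $\sup_n\norm{\eta_n}_\infty<\kappa$. Let
  $(v_n,\bu_n)\in C(\bar I,\cV)$ be adapted to $\eta_n$ at every time,
  and put $z_n:=(v_n,\chi_{\eta_n}\bu_n)$. Assume that
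  \begin{itemize}
  \item[(i)] $\sup_t\norm{z_n(t)}_\cH$ and
    $\norm{\nabla\bu_n}_{L^2(\Omega_{\eta_n}^I)}$ are bounded,
  \item[(ii)] $\lim_n\langle z_n(t),Z_j(\eta_n(t))\rangle$ exists
    whenever $\eta(t)\in\cO_j$.
  \end{itemize}
  Then $z_n(t)$ has a weak limit $z(t)=(v(t),\bu(t))$ in $\cH$ for every
  $t\in\bar I$. Moreover, $\bu\in X_\eta^I$, $\tr_\eta\bu=v\,\bnu$, and
  \begin{equation}\label{eq:conv}
    \begin{aligned}
      z_n&\to z&&\text{in }L^2(I,\cH),\\
      \chi_{\eta_n}\bu_n&\to\bu&&\text{in }L^2(I,L^4(\setR^3)),\\
      \chi_{\eta_n}\nabla\bu_n&\rightharpoonup\chi_\eta\nabla\bu
      &&\text{in }L^2(I\times\setR^3).
    \end{aligned}
  \end{equation}
\end{Proposition}

\begin{proof}
  \emph{Weak convergence at every time.} Fix $t$ and omit it from the
  notation. Choose a rational $\alpha$ with
  $\sup_n\norm{\eta_n}_\infty<\alpha<\kappa$. Let $\cH_\eta$ be the
  closed span in $L^2(M)\times L^2(\Omega_\eta)$ of those $Z_j(\eta)$
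  for which $\eta\in\cO_j$.

  Let $z=(v,\bu)$ be the weak limit of a subsequence of $(z_n)$. Then
  $\bu$ vanishes outside $\Omega_\eta$, and
  $\int_M\gamma(\eta)\,v\,dA=0$. We claim that $z\in\cH_\eta$. By
  \eqref{eq:adapted} and Lemma \ref{lem:extension}, the fields
  \[
    \bw_n:=\chi_{\eta_n}\big(\bu_n-E_\alpha(\gamma(\eta_n)\,v_n)\big)
  \]
  vanish near $\pa\Omega_{\eta_n}$ and are divergence-free in all of
  $\setR^3$. Along the subsequence they converge weakly in $L^2$ to
  $\bw:=\chi_\eta(\bu-E_\alpha(\gamma(\eta)\,v))$, so Lemma
  \ref{lem:density} applies to $\bw$. Every divergence-free field in
  $C_0^\infty(\Omega_\eta)$ lies in some $V_Q$ with
  $Q\subset\Omega_\eta$. Hence $(0,\bw)\in\cH_\eta$. Next, $v$ is a weak
  $L^2$ limit of elements of $H^2_0(M)$, so it lies in the closed span
  of the $e_k$ in $L^2(M)$. As $\cL_\eta^\alpha$ is bounded in the $L^2$
  norms, $\cL_\eta^\alpha v\in\cH_\eta$. The claim follows, since
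  $z=\cL_\eta^\alpha v+(0,\bw)$ in $L^2(M)\times L^2(\Omega_\eta)$.

  If $\eta\in\cO_j$, then $Z_j(\eta_n)\to Z_j(\eta)$ in $\cV$ by Lemma
  \ref{lem:lift}(a). Thus $\langle z,Z_j(\eta)\rangle$ is the limit in
  (ii), which does not depend on the subsequence. These numbers
  determine an element of $\cH_\eta$ uniquely. So the bounded sequence
  $(z_n)$ has only one weak cluster point, and it converges weakly.

  \emph{Strong convergence.} The function $t\mapsto z(t)$ is bounded and
  weakly measurable, hence measurable. Let
  $d_n(t):=\norm{\nabla\bu_n(t)}_{L^2(\Omega_{\eta_n(t)})}$, and recall
  that $\tr_{\eta_n}\bu_n=v_n\,\bnu$. Suppose that, for some $t$, a
  subsequence of $(d_n(t))$ is bounded. Then Lemma \ref{lem:sobolev}(b)
  shows that $z_n(t)\to z(t)$ strongly along this subsequence, and that
  $\tr_{\eta(t)}\bu(t)=v(t)\,\bnu$. By (i) and Fatou's lemma, the latter
  identity therefore holds for almost all $t$. For $L>0$, (i) and
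  Chebyshev's inequality give
  \[
    \int_I\norm{z_n-z}_\cH^2\,dt\le
    \int_I\mathbf 1_{\{d_n\le L\}}\,\norm{z_n-z}_\cH^2\,dt
    +\frac{c}{L^2}.
  \]
  The integrand on the right is bounded, and we have just seen that it
  tends to zero at every $t$. Letting $n\to\infty$ and then $L\to\infty$
  proves \eqref{eq:conv}$_1$.

  By Lemma \ref{lem:sobolev}(a), $(\chi_{\eta_n}\bu_n)$ is bounded in
  $L^2(I,L^5)$. So \eqref{eq:conv}$_2$ follows from
  \begin{equation}\label{eq:interpolation}
    \norm{\cdot}_{L^4}\le\norm{\cdot}_{L^2}^{1/6}\,
    \norm{\cdot}_{L^5}^{5/6}.
  \end{equation}
  Finally, any weak cluster point of $(\chi_{\eta_n}\nabla\bu_n)$
  vanishes outside $\Omega_\eta^I$. Testing with
  $C_0^\infty(\Omega_\eta^I)$ shows that it equals $\nabla\bu$ inside.
  This gives \eqref{eq:conv}$_3$ and $\bu\in X_\eta^I$.
\end{proof}

\subsection{The Galerkin system}

Let $n\ge2$ be so large that $\norm{\eta_0}_\infty<\kappa-1/n$. Let $D_n$
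be the finite-dimensional affine space through $\eta_0$ whose directions
are spanned by $b_*$ and those $e_k$ that occur in $Z_1,\dots,Z_n$.
Denote by $r_j(\eta)$ the distance in $C(\pa\Omega)$ from $\eta$ to the
complement of $\cO_j$. For $j\le n$ choose
$\theta_j^n\in C^\infty(D_n)$ with
\[
  \theta_j^n=0\ \text{ on }\{r_j\le1/n\},\qquad
  \theta_j^n=1\ \text{ on }\{r_j\ge2/n\},
\]
which is possible because these closed sets are disjoint. Define
\[
  Z_j^n(\eta)=(b_j(\eta),\bphi_j(\eta)):=\theta_j^n(\eta)\,Z_j(\eta),
\]
with the value zero for $\eta\notin\cO_j$. By Lemma \ref{lem:lift}(a),
$Z_j^n:D_n\to\cV$ is smooth. The pair $Z_j^n(\eta)$ is adapted to $\eta$
for \emph{every} $\eta\in D_n$ with $\norm{\eta}_\infty<\kappa$, and
\begin{equation}\label{eq:stop}
  Z_j^n(\eta)=0\quad\text{if }\norm{\eta}_\infty\ge\kappa-1/n .
\end{equation}
For $\norm{\eta}_\infty<\kappa$ the symmetric $n\times n$ matrix
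\[
  A_{ij}(\eta):=\frac{\delta_{ij}}{n}+\int_Mb_i\,b_j\,dA
  +\int_{\Omega_\eta}\bphi_i\cdot\bphi_j\,dx
\]
is positive definite and continuous in $\eta$.

The unknowns are the displacement $\eta(t)\in D_n$ and the momentum
$p(t)\in\setR^n$. They determine
\begin{equation}\label{eq:ansatz}
  a:=A(\eta)^{-1}p,\qquad(v,\bu):=\sum_{j=1}^na_j\,Z_j^n(\eta),\qquad
  z:=(v,\chi_\eta\bu).
\end{equation}
Thus $(v,\bu)$ is adapted to $\eta$, and
\begin{equation}\label{eq:momentum}
  p_j=\langle z,Z_j^n(\eta)\rangle+a_j/n .
\end{equation}
The Galerkin system is
\begin{equation}\label{eq:galerkin}
  \begin{aligned}
    \pa_t\eta&=v,&\eta(0)&=\eta_0,\\
    \dot p_j&=\cR_{\eta,\bu}\big(Z_j^n(\eta)\big),\qquad&
    p_j(0)&=\langle z_0,Z_j^n(\eta_0)\rangle,\qquad j=1,\dots,n .
  \end{aligned}
\end{equation}

\begin{Proposition}\label{pro:galerkin}
  System \eqref{eq:galerkin} has a locally absolutely continuous
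  solution on $[0,\infty)$ with $\norm{\eta(t)}_\infty\le\kappa-1/n$.
  For every $T>0$ it satisfies \eqref{eq:estimate}, with $c$ independent
  of $n$, even if $\sup_I|a|^2/n$ is added to the left-hand side.
\end{Proposition}

\begin{proof}
  In $\cR_{\eta,\bu}$ we substitute $\pa_t\eta=v$ and
  $\pa_tZ_j^n(\eta)=dZ_j^n(\eta)\,v$. Then \eqref{eq:galerkin} is an
  explicit ordinary differential equation on
  $\{\eta\in D_n\ |\ \norm{\eta}_\infty<\kappa\}\times\setR^n$. Its
  right-hand side is continuous in $(\eta,p)$ and measurable in $t$. On
  compact sets it is bounded by
  $c\,(1+\norm{\ff(t)}_{L^2(\Omega\cup S_\kappa)}+\norm{g(t)}_{L^2(M)})$.
  Theorem \ref{thm:ode} provides a maximal solution. By \eqref{eq:stop},
  $\eta$ is constant on any interval on which
  $\norm{\eta(t)}_\infty>\kappa-1/n$. Since $\eta$ is continuous and
  starts below this level, it never exceeds it.

  As $v$ is continuous, $\eta$ is of class $C^1$. Lemma
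  \ref{lem:reynolds}(b) applies to the pairs $Z_j^n(\eta)$. Indeed, near
  a time with $\eta(t)\in\cO_j$ we can use the neighborhood $S_\alpha$
  or $S_\kappa\setminus Q$, and near any other time the pair vanishes.
  Hence $A(\eta(t))$ is of class $C^1$, and $a$ is locally absolutely
  continuous. Put $S:=\sum_ja_j\langle z,\pa_tZ_j^n(\eta)\rangle$.
  Lemma \ref{lem:reynolds}(b) gives
  \[
    \frac12\,a\cdot\dot Aa=S+\frac12\int_M\gamma(\eta)\,v^3\,dA,
  \]
  while \eqref{eq:galerkin} and Lemma \ref{lem:reynolds}(a) give
  \[
    a\cdot\dot p=S+\frac12\int_M\gamma(\eta)\,v^3\,dA-2K(\eta,v)
    +\int_{\Omega_\eta}\ff\cdot\bu-|\nabla\bu|^2\ dx+\int_Mg\,v\,dA .
  \]
  Since $\frac{d}{dt}(\frac12\,a\cdot Aa)
  =a\cdot\dot p-\frac12\,a\cdot\dot Aa$, the identity \eqref{eq:energy}
  holds for
  \[
    \cE:=\frac12\,a\cdot Aa+K(\eta)
    =\frac{|a|^2}{2n}+\frac12\norm{z}_\cH^2+K(\eta).
  \]
  At $t=0$ we have $a\cdot Aa=a\cdot p=\langle z_0,z\rangle
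  \le\norm{z_0}_\cH\,(a\cdot Aa)^{1/2}$, so that
  $\cE(0)\le\frac12\norm{z_0}_\cH^2+K(\eta_0)$. The estimate now follows
  from \eqref{eq:gronwall} and \eqref{eq:coercive}. In particular,
  $(\eta,p)$ stays in a compact subset of the phase space on bounded
  time intervals. Hence the solution is global.
\end{proof}

\subsection{Limiting process}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Denote the solutions from Proposition \ref{pro:galerkin} by
  $(\eta_n,p^n)$ and the quantities \eqref{eq:ansatz} by $a^n$, $v_n$,
  $\bu_n$, $z_n$. All fluid domains lie in the bounded set
  $\Omega\cup S_\kappa$, so \eqref{eq:estimate} gives bounds that are
  uniform in $n$ on each bounded time interval. On such an interval we
  also have
  \begin{equation}\label{eq:small}
    |a^n|/n\le c/\sqrt n .
  \end{equation}

  \emph{Step 1: The time $T^*$.} By \eqref{eq:Y} and a diagonal
  argument, a subsequence of $(\eta_n)$ converges in
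  $C([0,T],W^{1,4}(\pa\Omega))$ for every $T$. The limit $\eta$ belongs
  to $Y^I$ for every bounded $I$, and $\eta(0)=\eta_0$. Let $T^*$ be the
  first time with $\norm{\eta(t)}_\infty=\kappa$, and let $T^*=\infty$
  if there is none. By continuity, $T^*>0$ and the last assertion of the
  theorem holds. For any fixed $T<T^*$ we have
  $\sup_n\norm{\eta_n}_{L^\infty(I\times M)}<\kappa$.

  \emph{Step 2: Convergence of the velocities.} The set
  $J_j:=\{t\in[0,T^*)\ |\ \eta(t)\in\cO_j\}$ is relatively open. Let
  $J\subset J_j$ be a compact interval. On $J$ the function
  $r_j(\eta(t))$ has a positive minimum, so
  $Z_j^n(\eta_n)=Z_j(\eta_n)$ there for large $n$. Moreover,
  \begin{equation}\label{eq:modes}
    Z_j(\eta_n)\to Z_j(\eta)\ \text{ in }C(J,\cV),\qquad
    \pa_tZ_j(\eta_n)\rightharpoonup\pa_tZ_j(\eta)\ \text{ in }L^2(J,\cH).
  \end{equation}
  For a fluid mode this is trivial. For a shell mode the first
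  convergence follows from Lemma \ref{lem:lift}(a). It implies the
  second, as the derivatives are bounded by Lemma \ref{lem:lift}(b).

  Consider the terms of $\dot p_j^n=\cR_{\eta_n,\bu_n}(Z_j(\eta_n))$ on
  $J$. By the energy bounds and \eqref{eq:modes}, all but the convective
  term are bounded in $L^2(J)$. By \eqref{eq:interpolation} and Lemma
  \ref{lem:sobolev}(a), the modulus of the convective term is at most
  \[
    c\,\norm{\bu_n}_{L^4(\Omega_{\eta_n})}\,
    \norm{\nabla\bu_n}_{L^2(\Omega_{\eta_n})}
    \le c\,\norm{\bu_n}_{H^1(\Omega_{\eta_n})}^{11/6},
  \]
  which is bounded in $L^{12/11}(J)$. So $(p_j^n)_n$ is equicontinuous
  on $J$. It is bounded by \eqref{eq:momentum} and \eqref{eq:small}.
  Each $J_j$ is a countable union of compact intervals. By the
  Arzel\`a-Ascoli theorem and a diagonal argument we may thus assume
  that $p_j^n(t)$ converges for all $j$ and all $t\in J_j$.

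  In view of \eqref{eq:momentum} and \eqref{eq:small}, this is
  hypothesis (ii) of Proposition \ref{pro:compact}, on $I=(0,T)$ for
  every $T<T^*$. We obtain a limit $(v,\bu)$ on $[0,T^*)$. It does not
  depend on $T$, being defined at each time. Since $v_n=\pa_t\eta_n$, we
  have $v=\pa_t\eta$. Hence $\bu\in X_\eta^I$ and
  $\tr_\eta\bu=\pa_t\eta\,\bnu$. The estimate \eqref{eq:estimate} passes
  to the limit by weak lower semicontinuity, because
  $\chi_{\eta_n}\ff\to\chi_\eta\ff$ in $L^2(I\times\setR^3)$.

  \emph{Step 3: The equation for a single mode.} Fix $T<T^*$, and let
  $\ell(b,\bphi)$ be the left-hand side of \eqref{eq:weak}. Let
  $\psi\in H^1(I)$ have compact support in $J_j\cap\bar I$ and satisfy
  $\psi(T)=0$. Finitely many compact intervals in $J_j$ cover this
  support. We integrate $\frac{d}{dt}(\psi\,p_j^n)$ over $I$ and use
  \eqref{eq:momentum} and \eqref{eq:galerkin}. For large $n$ this gives
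  \[
    \int_I\cR_{\eta_n,\bu_n}\big(\psi\,Z_j(\eta_n)\big)\,dt
    +\big\langle z_0,\psi(0)\,Z_j(\eta_0)\big\rangle
    =-\frac1n\int_I\psi'\,a_j^n\,dt .
  \]
  The right-hand side tends to zero by \eqref{eq:small}. Each term on
  the left converges by \eqref{eq:conv} and \eqref{eq:modes}, since at
  most one of its factors converges only weakly. In detail, the time
  derivative of the test function is paired with $z_n$, which converges
  strongly. In the convective term, $\chi_{\eta_n}\bu_n$ converges
  strongly in $L^2(I,L^4)$ and the test field in $L^\infty(I,L^4)$. The
  function $v_n^2$ converges in $L^1(I\times M)$, and its coefficient
  converges uniformly. In the viscous and elastic terms,
  $\chi_{\eta_n}\nabla\bu_n$ and $\eta_n$ converge weakly in $L^2$ and
  $L^2(I,H^2)$, and the test function converges in $C(\bar I,\cV)$.
  Therefore
  \begin{equation}\label{eq:single}
    \ell\big(\psi\,Z_j(\eta)\big)=0 .
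  \end{equation}

  \emph{Step 4: General test functions.} The linear functional $\ell$ is
  bounded on $B^I\times W^I$, because
  \begin{equation}\label{eq:nonlinear}
    \chi_\eta\,(\bu\cdot\nabla)\bu\in L^1(I,L^{4/3}(\setR^3)),\qquad
    (\pa_t\eta)^2\in L^\infty(I,L^1(M)).
  \end{equation}
  We show that it vanishes on both summands in \eqref{eq:split}, with
  $\alpha$ rational.

  Let $b\in B^I$ with $b(T)=0$. Since the $e_k$ are orthogonal in both
  $H^2_0(M)$ and $L^2(M)$, the expansion $b=\sum_k\psi_k(t)\,e_k$
  converges in $B^I$, with $\psi_k\in H^1(I)$ and $\psi_k(T)=0$. For the
  shell modes $\cL_\eta^\alpha e_k$ we have $\bar I\subset J_j$. So
  \eqref{eq:single} and Lemma \ref{lem:lift}(b) give
  $\ell(\cL_\eta^\alpha b)=0$.

  Let $\bw\in H_0$. By the definition of $H_0$ we may assume that $\bw$
  has compact support in $\Omega_\eta^{\bar I}$. Mollification in space
  preserves this property for small radii. The mollified fields converge
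  to $\bw$ in $H^1(I\times\setR^3)$ and weakly$^*$ in $L^\infty(I,L^4)$.
  By \eqref{eq:nonlinear} we may thus assume in addition that
  $\bw\in H^1(I,H^1(\setR^3))$. For each $t_0\in\bar I$ there is a
  finite union $Q$ of closed dyadic cubes such that
  $\supp\bw(t)\subset Q\subset\Omega_{\eta(t)}$ for all $t$ near $t_0$.
  A partition of unity in time now reduces the claim to the case that
  $\bw\in H^1(I,V_Q)$ vanishes at $T$ and has compact support in
  $\{t\in\bar I\ |\ Q\subset\Omega_{\eta(t)}\}$. The expansion of $\bw$
  in the basis of $V_Q$ converges in $H^1(I,V_Q)\hookrightarrow W^I$,
  and \eqref{eq:single} applies to each of its terms. Hence
  $\ell(0,\bw)=0$, and \eqref{eq:weak} is proved.
\end{proof}

\appendix
\section{Classical results}

\begin{Theorem}[Bogovski\u\i; see {\cite[Section III.3]{Ga}}]
  \label{thm:bogovskii}
  Let $U\subset\setR^3$ be a bounded, connected Lipschitz domain. There
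  is a bounded linear operator
  $\cB:\{f\in L^2(U)\ |\ \int_Uf\,dx=0\}\to H^1_0(U,\setR^3)$ with
  $\dv\cB f=f$.
\end{Theorem}

\begin{Proposition}[see {\cite[Chapter 1, Theorem 3.1]{LiM}}]
  \label{pro:interpolation}
  For a bounded interval $I$, the space
  $H^1(I,L^2(\pa\Omega))\cap L^2(I,H^2(\pa\Omega))$ embeds continuously
  into $C(\bar I,H^1(\pa\Omega))$.
\end{Proposition}

\begin{Theorem}[Carath\'eodory; see {\cite[Section I.5]{Ha}}]
  \label{thm:ode}
  Let $U\subset\setR^d$ be open, and let
  $F:[0,\infty)\times U\to\setR^d$ be measurable in $t$ and continuous
  in $y$. Suppose that for each compact $U'\subset U$ the function
  $\sup_{y\in U'}|F(\cdot,y)|$ is locally integrable on $[0,\infty)$.
  Then for each $y_0\in U$ the problem $\dot y=F(t,y)$, $y(0)=y_0$, has
  a locally absolutely continuous solution on a maximal interval
  $[0,t^*)$. If $t^*<\infty$, this solution does not remain in a compact
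  subset of $U$.
\end{Theorem}

\end{document}
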